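\documentclass{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm}
\def\DB{{\rm DB}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A sharper and faster approximation scheme for Conway's thrackle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em thrackle} is a plane drawing of a graph in which any two edges have exactly one common point, an endpoint or a crossing. Conway conjectured that the largest number $t(n)$ of edges in a thrackle on $n$ vertices is at most $n$. We show that if this holds for all graphs with at most $N$ vertices, then $t(n)\le(1+\frac{11}{3N-5})n$ for every $n$. The corresponding statement for planar graphs is tight for infinitely many $N$. We also give an algorithm that, in $e^{O(\eps^{-4/3}\ln^2(1/\eps))}$ steps, either proves $t(n)\le(1+\eps)n$ for all $n$ or refutes the conjecture. These results improve the approximation scheme of Fulek and Pach, whose running time is $e^{O(\eps^{-2}\ln(1/\eps))}$. We do not lower the best unconditional constant, $5/4$.
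\end{abstract}

\section{Introduction}

In a {\em drawing} of a graph, vertices are distinct points and edges are simple arcs that contain no vertex in their interior. A drawing is a {\em thrackle} if any two edges have exactly one point in common, which is a shared endpoint or a proper crossing. A graph admitting such a drawing is {\em thrackleable}. Let $t(n)$ be the maximum number of edges in a thrackleable graph on $n$ vertices. Conway's conjecture states that $t(n)\le n$; see \cite{W}.

Lov\'asz, Pach, and Szegedy \cite{LPS} proved that $t(n)$ is linear. The constant was lowered to $3/2$ by Cairns and Nikolayevsky \cite{CN1}, to $167/117$ by Fulek and Pach \cite{FP1}, and further in a series of papers including \cite{GX,FP2}. In 2026, Simon \cite{S} and, independently, Tomar obtained $4/3$. The present record, $t(n)\le\frac54(n-1)$ for $n\ge5$, is due to Filkovi\'c \cite{F}, who verified the conjecture by computer for graphs with at most 16 vertices.

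The recent bounds follow the plan of \cite{FP1}: exclude finitely many small graphs, then count edges in a crossing-free embedding. The purpose of this note is to improve both steps of that plan at every scale.

A {\em dumbbell} is a connected graph of minimum degree at least two that has one more edge than vertices. As in \cite{FP1}, we write it as $\DB(c',c'',l)$. It consists of cycles of lengths $c'$ and $c''$ that are joined by a path of length $l$ if $l\ge0$, and share a path of length $-l$ if $l<0$. Every graph with more edges than vertices contains a dumbbell. Put
$$\tau(N)=1+\frac{11}{3N-5}.$$

\begin{theorem}\label{main}
Let $N\ge7$ be an integer.
\begin{enumerate}[(i)]
\item If no dumbbell with at most $N$ vertices is thrackleable, then $t(n)\le\tau(N)n$ for every $n$.
\item If no bipartite dumbbell with at most $N$ vertices is thrackleable, then $t(n)\le\tau(N)n+5$ for every $n$.
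\item If $N\equiv9\pmod{11}$, there are bipartite planar graphs with no $C_4$ and no dumbbell on at most $N$ vertices, whose edge-to-vertex ratios tend to $\tau(N)$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{FP1} involves bipartite dumbbells with up to $N=2c+l-1$ vertices. For the best choice of its parameters $c$ and $l$, it gives the coefficient $1+(6+4\sqrt2+o(1))/N$. We replace $6+4\sqrt2\approx11.66$ by $11/3$. By part (iii), this is the best constant obtainable from embeddability and the absence of small dumbbells. The examples are subdivided hexagonal lattices; Filkovi\'c used a stretched lattice in the same way for $N=16$.

The discharging arguments of \cite{S,F} are tailored to particular values $N\le16$. They exploit the parity of the faces and are slightly stronger there: for example, $\tau(16)=54/43>5/4$. For every $N\ge17$ we have $\tau(N)<5/4$.

Our second result is unconditional.

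\begin{theorem}\label{alg}
Whether a dumbbell with $m$ edges is thrackleable can be decided in $e^{O(m^{4/3}\ln^2m)}$ steps. Consequently, for $0<\eps<1/2$, a deterministic algorithm with running time $e^{O(\eps^{-4/3}\ln^2(1/\eps))}$ either proves that $t(n)\le(1+\eps)n$ for all $n$, or finds a counterexample to Conway's conjecture.
\end{theorem}

As far as we know, the bound $e^{O(\eps^{-2}\ln(1/\eps))}$ of \cite{FP1} has not been improved before. The closest results are enumerative. Kyn\v cl \cite{K} showed that a graph with $O(n)$ edges has $2^{O(n^{3/2}\log n)}$ crossing patterns in drawings where any two edges meet at most once. Fox, Pach, and Suk \cite{FPS} obtained the exponent $4/3$, up to logarithmic factors, for intersection graphs of $x$-monotone pseudosegments. We reach $4/3$ for thrackles without assuming monotonicity. The tools are random sampling, the fundamental cycle separators of Lipton and Tarjan \cite{LT}, and a theorem of Przytycki \cite{P}. The idea of describing curves by compressed words is borrowed from Schaefer, Sedgwick, and \v Stefankovi\v c \cite{SSS}.

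We stress that we have carried out no new computer search, and that the unconditional bound of \cite{F} remains the best known. Corollary~\ref{twelve} lists twelve graphs whose exclusion would improve it.

Section~\ref{prelim} collects the known facts we need. Theorems~\ref{main} and~\ref{alg} are proved in Sections~\ref{proofmain} and~\ref{fast}. The last section contains some remarks and questions.

\section{Embeddings, arcs, and preliminaries}\label{prelim}

We start with two results on thrackles. The first is stated in this combined form in \cite[Corollary 1]{FP2}.

\begin{lemma}[\cite{LPS,CN2}]\label{embed}
Every thrackleable graph embeds in the projective plane.
\end{lemma}

\begin{lemma}[Conway's doubling; see \cite{W,CN1,FP1}]\label{double}
If a thrackleable graph with $n$ vertices and $m$ edges has an odd cycle of length $k$, then there is a bipartite thrackleable graph with $n+k$ vertices and $m+k$ edges.
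\end{lemma}

The other two results concern a sphere with finitely many punctures. An {\em arc} on it starts and ends at punctures, and it is {\em essential} if it cannot be homotoped into a puncture. Common ends do not count as intersections. We write $i(\cdot,\cdot)$ for the least number of intersections over two homotopy classes.

\begin{lemma}[Przytycki \cite{P}]\label{prz}
On a sphere with $t+2\ge3$ punctures, a family of pairwise nonhomotopic essential simple arcs, any two intersecting at most once, has at most $2t(t+1)$ members.
\end{lemma}

\begin{lemma}[see Despr\'e and Lazarus \cite{DL}]\label{inter}
Let closed curves on a punctured sphere be given as words in the standard generators of its fundamental group. In time polynomial in the number of punctures and the lengths of the words, one can decide whether a curve is homotopic to a simple one, and compute $i(\gamma,\gamma')$ for two curves $\gamma,\gamma'$.
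\end{lemma}

Suppose there are at least five punctures. For a simple arc $a$ joining two different punctures, let $\gamma_a$ be the boundary of a thin neighborhood of $a$. Every simple closed curve cutting off exactly two punctures has this form. If $a$ and $a'$ have $s\le1$ ends in common, then
\begin{equation}\label{curves}
i(\gamma_a,\gamma_{a'})=4i(a,a')+2s.
\end{equation}
Indeed, for arcs in minimal position the two curves meet this many times. A puncture-free bigon between the curves would yield a bigon or half-bigon between the arcs, so the bigon criterion applies. We also use the standard fact that, in a complete hyperbolic metric of finite area, the geodesic representatives of simple arcs are simple and pairwise in minimal position. See \cite[Chapter 1]{FM} for this background.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Call a multigraph {\em rich} if it is connected and has at least two cycles. The theorem rests on the following weighted inequality. It is normalized so that the hexagonal lattice with unit edges is extremal.

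\begin{lemma}\label{weighted}
Let $H$ be a rich plane multigraph with $f$ faces, whose edges have nonnegative lengths. If every rich subgraph of $H$ has total length at least $11$, then the total length $W$ of $H$ is at least $3f$.
\end{lemma}

\begin{proof}
Take a counterexample with $f$ minimal. Since $W\ge11$, we have $f\ge4$. Delete vertices of degree one, suppress vertices of degree two, and split vertices of degree at least four by inserting edges of length zero. This produces a cubic counterexample with the same $f$.

Suppose there is a loop at a vertex $q$, and let $pq$ be the other edge at $q$. As $f\ge4$, there is no loop at $p$. Delete $q$, and split $p$ into two vertices, each keeping one of the two remaining edges. Join them by two parallel edges, one of length zero and one as long as the loop and $pq$ together. Every rich subgraph of the new graph yields a rich subgraph of the old one that is no longer. So we may assume that there are no loops.

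Deleting a bridge would now leave two rich components, with $f_1,f_2<f$ faces and $f_1+f_2=f+1$. By minimality, this would give $W>3f$. Hence $H$ is two-connected, and its faces are bounded by distinct cycles. After a slight increase, all lengths are positive.

Write $|F|$ for the length of a face $F$. For distinct faces $F,F'$, the hypothesis gives
\begin{align}
|F|+|F'|&\ge11+x&&\text{if they share an edge of length }x,\label{adj}\\
|F|+|F'|&\ge11-\operatorname{dist}(F,F')&&\text{in all cases}.\label{far}
\end{align}

\smallskip\noindent{\bf Charges.}
Put $\varphi(u)=\frac{11}2-\frac{36}u$. Every edge has two sides. A side facing $F$ carries charge $\varphi(|F|)$ per unit length, and every vertex carries charge $3/2$. There are $2(f-2)$ vertices, so the total charge is
$$11W-36f+3(f-2)=11(W-3f)-6.$$
It suffices to show that this is nonnegative.

\smallskip\noindent{\bf Zones.}
Call a face $F$ {\em short} if $w=|F|<5.01$, and then put $b=\frac{11}2-w>0.49$. The {\em zone} of $F$ consists of the points of $H$, including interior points of edges, at distance less than $b$ from the boundary of $F$. The {\em depth} of such a point is $b$ minus this distance. By (\ref{far}), the zones are pairwise disjoint, and any other face passing through a point of depth $h$ has length at least $\frac{11}2+h$.

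Fix a forest of shortest paths from $F$ to the vertices of its zone. Consider an edge of length $x$, belonging neither to $F$ nor to the forest, whose ends lie in the zone at depths $h$ and $h'$. Together with $F$ and two forest paths it forms a rich subgraph. Hence $w+(b-h)+(b-h')+x\ge11$, that is, $x\ge w+h+h'$.

It follows that the zone is the cycle $F$ with disjoint trees attached. Each branch of a tree ends in a {\em stub}, an initial segment of an edge; a stub starting at depth $h$ has length $h$. The sides in the zone that do not face $F$ split into the following {\em walls}, each running along a single face:
\begin{itemize}
\item for each edge of $F$, of length $x$, a wall of length $x+2b$ formed by the outer side of this edge and its continuations in both directions;
\item for each vertex of the zone outside $F$, of depth $h$, a wall of length $2h$ passing between the two edges that lead away from $F$ at this vertex.
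\end{itemize}

\smallskip\noindent{\bf Deficits.}
Suppose an edge lies between faces of lengths $u,u'$, and the part of it outside all zones has length $y>0$. Then $u,u'\ge5.01$, and this part has charge $-y(36/u+36/u'-11)$. If the charge is negative, we call its absolute value the {\em deficit} of the edge, and each endpoint pays half of it. All other edges have deficit zero.

Assume that the deficit is positive, that $u,u'\ge v$, and that $y\le u+u'-11-h$. Put $z=u+u'-v$, $p=11+h-v$, and $q=11-36/v$. By convexity,
\begin{equation}\label{convex}
36/u+36/u'\le36/v+36/z.
\end{equation}
Thus, provided $p,q>0$, the deficit is at most
$$(z-p)(36/z-q)=36+pq-(36p/z+qz)\le(6-\sqrt{pq})^2.$$
By (\ref{adj}) we may always take $v=5.01$ and $h=0$. If the edge has a stub of length at least $h$, we may take $v=\frac{11}2+h$. This gives:
\begin{center}
\begin{tabular}{l|c|c}
&$pq$ is at least&the deficit is less than\\\hline
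any edge&$22.84$&$3/2$\\
an edge with a stub&$24.5$&$1.11$\\
an edge with a stub of length $\ge0.2$&$25.76$&$0.86$\\
an edge with a stub of length $\ge0.49$&$27.44$&$2/3$
\end{tabular}
\end{center}
After the payments, the parts of edges outside the zones have nonnegative charge. The remaining charge falls into groups of three kinds, and we show that each group is nonnegative.

\medskip
(A) {\em A vertex outside all zones.} We must show that its three edges have total deficit at most $3$. This is clear if at most two deficits are positive, so assume that all three are.

Let the incident faces have lengths $u_i=6+\eta_i\ge5.01$, and put $s=\eta_1+\eta_2+\eta_3$. Applying (\ref{convex}) with $v=5.01$, we find that a positive deficit forces $z<9.44$. Hence $u_i+u_j<14.45$ for each pair, and $s<4$. Put $r_i=\eta_i^2/u_i$, so that $36/u_i=6-\eta_i+r_i$. By (\ref{adj}), the total deficit is at most
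\begin{align*}
\sum_{i<j}(1+\eta_i+\eta_j)(1-\eta_i-\eta_j+r_i+r_j)
&=3-\sum_{i<j}(\eta_i+\eta_j)^2+\sum_ir_i(2+\eta_i+s)\\
&\le3-\Big(s^2+\sum_i\eta_i^2\Big)+\sum_ir_iu_i=3-s^2\le3.
\end{align*}

(B) {\em A vertex of depth $h$ in a zone, not on the short face, together with its wall.} The wall has charge at least $2h\varphi(\frac{11}2+h)$, which is nonnegative for $h\ge\frac{23}{22}$. For $0\le h\le\frac{23}{22}$, convexity gives $-\varphi(\frac{11}2+h)\le\frac{23}{22}-h$, since equality holds at both ends of the interval. So the wall has charge at least $-0.34$ if $h\le0.2$, and at least $-0.55$ in any case.

The vertex pays half the deficits of at most two edges, each with a stub of length $h$. As $1.11+0.34<3/2$ and $0.86+0.55<3/2$, the group has positive charge.

\medskip
(C) {\em A short face $F$, with its vertices, the sides facing it, and the walls through its edges.} Let $x_1,\dots,x_d$ be the lengths of its edges, so that $d\ge2$ and $\sum x_i=w$. The sides facing $F$ have charge $\frac{11}2w-36$. Each vertex of $F$ has depth $b>0.49$ and pays for at most one edge, so it keeps at least $\frac32-\frac13=\frac76$.

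By (\ref{adj}), the face across the $i$th edge has length at least $z_i=11-w+x_i$. The corresponding wall has length $x_i+2b=z_i-w$. Using the tangent bound $36/z\ge72/7-36z/49$, we see that this wall and one vertex of $F$ contribute at least
$$\frac76+(z_i-w)\varphi(z_i)\ge A(w)+\Big(\frac{11}2-\frac{36w}{49}\Big)x_i,
\qquad A(w)=\frac{77}3-\frac{431w}{49}+\frac{36w^2}{49}.$$
The function $A$ decreases on $[0,5.01]$, and $A(5.01)>0.03$. Since $d\ge2$, the charge of the group is at least
$$2A(w)+11w-36-\frac{36w^2}{49}=\frac{46}3-\frac{323w}{49}+\frac{36w^2}{49}.$$
This is positive, because $323^2=104329<108192=4\cdot36\cdot49\cdot\frac{46}3$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a thrackleable graph with $n$ vertices and $m$ edges, containing no dumbbell on at most $N$ vertices. We claim that $m\le\tau(N)n$, which proves (i). We may assume that $G$ is connected and $m>n$. Every rich subgraph of $G$ has at least $N+2$ edges.

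If $G$ is planar, give each edge length $11/(N+2)$. Lemma~\ref{weighted} and Euler's formula yield $11m/(N+2)\ge3(m-n+2)$, that is, $m\le\tau(N)(n-2)$.

Otherwise, embed $G$ in the projective plane by Lemma~\ref{embed}, and lift it to the sphere. The lift is a plane graph with $2n$ vertices and $2m$ edges. It is connected, since $G$ is not planar. A connected cover of a graph with at most one cycle has at most one cycle. Hence every rich subgraph of the lift projects onto a rich subgraph of $G$, and has at least $N+2$ edges. The planar estimate now gives $2m\le\tau(N)(2n-2)$, proving the claim.

For (ii), let $G$ be thrackleable. If it has no odd cycle of length at most $N$, then it contains no dumbbell on at most $N$ vertices, and the claim applies. If it has an odd cycle of length $k\le N$, apply the claim to the bipartite graph given by Lemma~\ref{double}. We get
$$m\le\tau(N)n+(\tau(N)-1)k\le\tau(N)n+\frac{11N}{3N-5}<\tau(N)n+5.$$

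For (iii), note that every dumbbell in the hexagonal lattice has at least $11$ edges. This is clear if its cycles are edge-disjoint. Otherwise, a dumbbell with at most $10$ edges would have three even cycles of total length at most $20$, and two of them would be hexagons. But two hexagons of the lattice share at most one edge.

Write $N=11k-2$, and replace each edge of the lattice by a path of length $k$. The resulting graph is bipartite, has girth $6k$, and its dumbbells have at least $N+1$ vertices. In large round patches, the edge-to-vertex ratio tends to $3k/(3k-1)=\tau(N)$.
\end{proof}

\section{A faster algorithm}\label{fast}

We show that the homotopy classes of the edges of a thrackle have a short description, and then we try all short descriptions. As usual, drawings may be taken polygonal, with no three edges through one crossing.

A {\em configuration} consists of a closed disk $\Delta$, a set $P$ of $t\ge1$ punctures in its interior, and finitely many simple arcs called {\em pieces}. Each piece is a {\em chord}, with both ends on $\partial\Delta$, or a {\em tail}, joining $\partial\Delta$ to a puncture. Apart from their ends, the pieces avoid $\partial\Delta$ and $P$. Two pieces have at most one common point, which is a crossing or a puncture, and no three pass through a crossing. Each puncture is the end of at least one and at most four tails.

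Fix a base point $o\in\partial\Delta$ not on any piece, and join it to the ends of the pieces by counterclockwise paths along $\partial\Delta$. An oriented chord then determines an element of $\pi_1(\Delta\setminus P,o)$, which we call its {\em class}. The class of a tail is the loop that follows the tail, circles its puncture counterclockwise, and returns along the tail.

A {\em geometric basis} is a sequence of classes $x_1,\dots,x_t$ of disjoint auxiliary tails, one for each puncture, ordered so that $x_1\cdots x_t$ is the boundary loop $\delta$. Any two geometric bases differ by a homeomorphism of the punctured disk.

\begin{lemma}\label{split}
Consider a configuration with $t$ punctures.
\begin{enumerate}[(i)]
\item Up to inversion, its chords have at most $2t(t+1)+1$ different classes.
\item If $t\ge2$ and each piece has at most $d$ crossings, then some simple arc with both ends on $\partial\Delta$ crosses the pieces at most $2d+1$ times and has at least $t/8$ punctures on each side.
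\end{enumerate}
\end{lemma}

\begin{proof}
(i) Attach a second disk to $\Delta$ to form a sphere, and extend all chords radially to its center $\omega$. Puncture the sphere at $P$, at $\omega$, and at a point $o^-\in\partial\Delta$ immediately preceding $o$. The chords become simple arcs from $\omega$ to $\omega$, any two intersecting at most once.

If we fill in $\omega$ again, the fundamental group becomes $\pi_1(\Delta\setminus P,o)$, and each extended chord represents its class. Thus, homotopic arcs have equal or inverse classes, and inessential arcs have the trivial class. Now apply Lemma~\ref{prz}.

(ii) The pieces and $\partial\Delta$ form a connected plane graph $Q$ of maximum degree at most four. From any inner face, we reach the outer face by walking alongside a piece, crossing at most $d+1$ edges of $Q$. So a breadth-first search tree $T^*$ of the dual graph, rooted at the outer face, has depth at most $d+1$. The edges of $Q$ not crossed by $T^*$ form a spanning tree $T$ of $Q$.

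Choose a vertex of $T$ none of whose branches contains more than $t/2$ punctures. One of its at most four branches contains at least $(t-1)/4\ge t/8$ punctures. Let $e$ be the edge leading into this branch. Cross $e$, and follow $T^*$ to the root from both sides of $e$, drawing the two paths side by side where they coincide. Stop each path when it reaches $\partial\Delta$. The resulting arc separates the punctures in the two components of $T-e$, and it crosses the pieces at most $2d+1$ times.
\end{proof}

A {\em program} of length $S$ starts from given generators of a group and performs $S$ steps. Each step multiplies two available elements or their inverses, and makes the product available.

\begin{lemma}\label{program}
Let a dumbbell with $m$ edges and $n=m-1$ vertices be drawn as a thrackle on the sphere, and puncture the sphere at the vertices. There is a disk containing the vertices, with a geometric basis $x_1,\dots,x_n$, such that a program of length $O(m^{4/3}\ln m)$ computes from this basis representatives of all the curves $\gamma_e$, where $e$ runs over the edges.
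\end{lemma}

\begin{proof}
We may assume that $m$ is large. Put
$$k=\lceil m^{1/3}\rceil,\qquad D=\lceil 3m\ln m/k\rceil,\qquad t_0=m^{1/3}\ln m.$$

\smallskip\noindent{\bf The first cut.}
There are at most $m^2$ runs of $D$ consecutive crossings along an edge, and each run involves $D$ different crossing edges. A random set of $k$ edges misses these $D$ edges with probability at most $(1-D/m)^k\le m^{-3}$. So some set $R$ of $k$ edges meets every run.

Draw a curve closely alongside each edge of $R$, stopping just short of its endpoints. An edge of a dumbbell is adjacent to at most four others and crosses all the rest. Hence the union of these $k$ curves is connected, and it meets every edge. Break its cycles by removing tiny subarcs disjoint from the thrackle. Then delete a thin open neighborhood of the resulting tree from the sphere.

What remains is a configuration with $n$ punctures and $L_0\le(k+1)m$ pieces, each having at most $D+1$ crossings. Suppose an edge $e$ splits into a tail, chords $c_1,\dots,c_j$, and a second tail, in this order. The deleted set is a disk without punctures, so on the punctured sphere $\gamma_e$ is represented by $\alpha g\beta g^{-1}$. Here $\alpha,\beta$ are the classes of the tails and $g$ is the product of the classes of the chords. It therefore suffices to compute the classes of the pieces; a further $O(L_0)$ steps then give all the $\gamma_e$.

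\smallskip\noindent{\bf The recursion.}
Given a configuration with $t$ punctures, we construct a geometric basis and a program computing $\delta$ and, up to inversion, the classes of all pieces. If $t=1$, each of these elements is $1$ or $x_1^{\pm1}$.

If $t\ge2$, keep all tails, and keep one chord from each class up to inversion. By Lemma~\ref{split}(i), at most $9t^2$ pieces remain. Each of them has at most $d=\min(D+1,9t^2)$ crossings. Cut the disk along the arc $\sigma$ given by Lemma~\ref{split}(ii). This produces two configurations, the {\em children}. Treat them recursively, using one endpoint of $\sigma$ as their common base point. Their geometric bases, listed one after the other and transported to $o$ along $\partial\Delta$, form a geometric basis of the parent.

Let $\delta_1,\delta_2$ be the boundary loops of the children, so that $\delta$ is their product. The class of a kept chord is the product of the classes of its subpieces, with a correction at each end and at each junction. Every correction is a loop of bounded length in the graph $\partial\Delta\cup\sigma$, and hence a word of bounded length in $\delta_1,\delta_2$. The class of a tail is obtained from that of its last subpiece by conjugating with such a product. The discarded chords need no further steps. Thus, the number of steps spent on the parent is at most a constant times the number of pieces in its children.

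\smallskip\noindent{\bf The count.}
Call a configuration in the recursion {\em large} if it has at least $t_0$ punctures, and {\em small} otherwise. A child has between $1/8$ and $7/8$ of the punctures of its parent. Hence the recursion has depth $O(\ln m)$, and there are at most $8n/t_0$ large configurations. Each cut adds at most $2D+3$ pieces. So at any one depth, the children of large configurations have at most $L_0+(8n/t_0)(2D+3)=O(m^{4/3})$ pieces in total. The large configurations therefore cost $O(m^{4/3}\ln m)$ steps.

The children of a small configuration with $t$ punctures have at most $9t^2+18t^2+1\le28t^2$ pieces. Their numbers of punctures satisfy $t_1^2+t_2^2\le\frac{50}{64}t^2$. Summing a geometric series, we see that this configuration and all its descendants cost $O(t^2)$ steps. The maximal small configurations have disjoint sets of punctures, so their total cost is $O(nt_0)=O(m^{4/3}\ln m)$.
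\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Let $G$ be a dumbbell with $m$ edges and $n=m-1$ vertices. Bounded values of $m$ can be handled by the exhaustive test of \cite{FP1}. Let $S=O(m^{4/3}\ln m)$ be the bound in Lemma~\ref{program}, and fix a sphere with $n$ punctures and standard generators $x_1,\dots,x_n$.

Enumerate all bijections between vertices and punctures, all programs of length at most $S$, and all ways of assigning a computed element $g_e$ to each edge $e$. There are $e^{O(S\ln S)}$ choices, and each $g_e$ is a word of length at most $2^S$. For each choice, test the following conditions:
\begin{enumerate}[(a)]
\item for each edge $e=uv$, the curve $g_e$ is homotopic to a simple curve and homologous to $x_u+x_v$;
\item $i(g_e,g_f)=2$ for adjacent edges $e,f$, and $i(g_e,g_f)=4$ for nonadjacent ones.
\end{enumerate}
By Lemma~\ref{inter}, a test takes $e^{O(S)}$ steps. The total time is $e^{O(m^{4/3}\ln^2m)}$.

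Suppose $G$ is drawn as a thrackle. Adjacent edges have $i(e,f)=0$. Nonadjacent edges have $i(e,f)=1$, since homotopies avoiding the punctures preserve the parity of their number of crossings. After a homeomorphism taking the basis of Lemma~\ref{program} to the standard one, (\ref{curves}) shows that some choice passes the test.

Conversely, suppose a choice passes. By (a), each $g_e$ represents the curve around a simple arc joining the ends of $e$. Replace these arcs by geodesics and fill in the punctures. By (b) and (\ref{curves}), adjacent arcs meet only at their common end, and nonadjacent arcs cross exactly once. This is a thrackle drawing of $G$.

Finally, choose $N=O(1/\eps)$ with $N\ge7$ and $\tau(N)\le1+\eps$, and test the $O(N^3)$ dumbbells with at most $N$ vertices. A thrackleable one refutes the conjecture. If there is none, Theorem~\ref{main}(i) gives $t(n)\le(1+\eps)n$ for all $n$.
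\end{proof}

\section{Concluding remarks}

Filkovi\'c \cite[Theorem 1.1]{F} excluded all dumbbells with at most 16 vertices, and $C_4$ is not thrackleable \cite{W}. Exactly twelve bipartite dumbbells on 17 vertices have no $C_4$. Theorem~\ref{main}(ii) with $N=17$ therefore gives the following.

\begin{corollary}\label{twelve}
If none of the dumbbells
\begin{gather*}
\DB(6,6,6),\ \DB(6,8,4),\ \DB(6,10,2),\ \DB(6,12,0),\ \DB(8,8,2),\ \DB(8,10,0),\\
\DB(6,14,-2),\ \DB(8,12,-2),\ \DB(10,10,-2),\ \DB(8,14,-4),\ \DB(10,12,-4),\ \DB(12,12,-6)
\end{gather*}
is thrackleable, then $t(n)\le\frac{57}{46}n+5<1.24n+5$.
\end{corollary}

We have not verified this hypothesis. In the same way, excluding all dumbbells with at most 20 vertices would give $t(n)\le\frac65n$. By Theorem~\ref{main}(iii), that is the most one can get from this input and embeddability.

Two questions remain.

\noindent(1) For $N\not\equiv9\pmod{11}$, what is the largest asymptotic edge-to-vertex ratio of bipartite planar graphs with no $C_4$ and no dumbbell on at most $N$ vertices? Our results determine it up to an error of $O(N^{-2})$.

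\noindent(2) Can the exponent $4/3$ in Theorem~\ref{alg} be lowered? There are $2^{\Omega(n^{4/3})}$ intersection graphs of $n$ pseudosegments \cite{FPS}, so an enumerative proof would have to make deeper use of the fact that all edges of a thrackle meet.

\end{document}
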